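\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\e}{\epsilon}
\newcommand{\dl}{\delta}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathcal Z}
\newcommand{\F}{\mathcal F}
\newcommand{\Cs}{$\mathrm C^*$}
\DeclareMathOperator{\dr}{dr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Decomposition rank of $\Z$-stable ASH algebras]
{Decomposition rank of $\Z$-stable locally subhomogeneous
\Cs-algebras: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given that Jiang--Su stable, locally subhomogeneous
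\Cs-algebras have decomposition rank at most one. This contains the theorem
of Elliott, Niu, Santiago, and Tikuisis, in which the bound is two.
Compactness and quasicentral approximate units reduce the problem to finding a
two-coloured partition of unity on a cube, and such a partition is constructed
directly from matrices. No structure theory for subhomogeneous algebras and no
earlier dimension reduction theorem is used.
\end{abstract}

\maketitle

\section{Introduction}

The decomposition rank of Kirchberg and Winter \cite{KW} extends covering
dimension to nuclear \Cs-algebras, by counting the order zero summands needed
in completely positive approximations. A central theme of the work on the
Toms--Winter conjecture is that dimensions of this kind collapse upon tensoring
with the Jiang--Su algebra $\Z$. For locally subhomogeneous algebras, simple or
not, this was established by Elliott, Niu, Santiago, and Tikuisis, who bounded
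the decomposition rank in the $\Z$-stable case by two
\cite[Theorem A]{ENST}. The purpose of this article is to give an elementary
proof of their theorem, in the following sharp form.

\begin{introthm}\label{thm:A}
Every locally subhomogeneous \Cs-algebra $A$ with $A\cong A\otimes\Z$ satisfies
$\dr A\leq 1$.
\end{introthm}

The algebra is not assumed to be simple, separable, or unital. The bound is
attained by $\Z$, which is not AF.

There have been two approaches to results of this type. The first begins with
the theorem of Tikuisis and Winter that $\dr(C(X)\otimes\Z)\leq2$ \cite{TW},
which rests on quasidiagonality of the cone over $\mathcal O_2$ and on a
dimension reduction theorem of Kirchberg and R\o rdam \cite{KR}. In
\cite{ENST}, the subhomogeneous case is reduced to that theorem, by
approximating with non-commutative cell complexes and then attaching auxiliary
spaces to these complexes, cell by cell. The second approach uses comparison
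and uniqueness theorems in ultrapowers. It was developed for simple algebras
\cite{MS,SWW,BBSTWW,CETWW}, and a recent preprint of OpenAI \cite{OpenAI}
extends it to show that $A\otimes\Z$ has nuclear dimension at most one for all
separable nuclear $A$.

Nuclear dimension does not bound decomposition rank in general. The two do
agree for the inclusion $C(X)\subseteq C(X)\otimes\Z$
\cite[Proposition 3.2]{TW}, so the bound in Theorem \ref{thm:A} can also be
obtained by inserting the result of \cite{OpenAI} into the reduction of
\cite{ENST}. The contribution here is a proof which needs neither of these,
nor the theorem of \cite{TW}.

The proof has two independent steps. The first takes the place of the cell
complexes, and is a compactness argument.

\begin{introthm}\label{thm:B}
Let $A$ be a separable subhomogeneous \Cs-algebra, let $\F\subset A$ be finite,
and let $\e>0$. There exist ideals $J_1,\dots,J_m$ of $A$ with
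$J_1\cap\dots\cap J_m=0$, finite dimensional \Cs-algebras $F_1,\dots,F_m$, and
${}^*$-homomorphisms
\[ A\xrightarrow{\ \pi_i\ }F_i\xrightarrow{\ \mu_i\ }A/J_i \]
such that $\|\mu_i\pi_i(a)-(a+J_i)\|<\e$ for $a\in\F$ and $i=1,\dots,m$.
\end{introthm}

Quasicentral approximate units of the $J_i$ give $m$ commuting central
sequences, which we regard as coordinates on the cube $[0,1]^m$. The cube is
covered by the relatively open sets
\[ U_\sigma:=U_{\sigma_1}\times\dots\times U_{\sigma_m},\quad
\sigma\in\{0,1\}^m,\qquad\text{where } U_0:=[0,1),\ U_1:=(0,1], \]
and over each of these sets one of the ideals vanishes (Proposition
\ref{prop:Cube}). Thus only this one cover has to be coloured, whatever the
primitive ideal space of $A$ may be. That is the second step.

\begin{introthm}\label{thm:C}
Let $m\in\N$ and $\e>0$. There exist positive contractions
$f^{(l)}_\sigma\in C_0(U_\sigma,\Z)\subseteq C([0,1]^m,\Z)$, for $l=0,1$ and
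$\sigma\in\{0,1\}^m$, such that $f^{(l)}_\sigma f^{(l)}_{\sigma'}=0$ whenever
$\sigma\neq\sigma'$, and
\[ \Big\|\sum_{l,\sigma}f^{(l)}_\sigma-1\Big\|<\e. \]
\end{introthm}

The two steps are carried out in Sections \ref{sec:Ideals} and \ref{sec:POU},
and combined in Section \ref{sec:dr}.

\subsection{Sources of the ideas}
The strategy of transporting a coloured, $\Z$-valued partition of unity from an
auxiliary space is that of \cite{ENST}. The progression from the interval to
the cube, and then from matrices to $\Z$, follows \cite[Section 4]{TW}.
Obtaining two colours from $h$ and $1-h$, for a positive contraction $h$ with
full spectrum, is a device from \cite{SWW,BBSTWW}, which build on \cite{MS}.
Quasicentral approximate units are used to cut approximations along an ideal in
\cite[Proposition 2.9]{WZ}, and along finitely many ideals in \cite{OpenAI}.
Lemma \ref{lem:Interval} is in the spirit of Voiculescu's proof that
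quasidiagonality is homotopy invariant \cite{Voiculescu}. In Lemma
\ref{lem:DimDrop}, the order zero map comes from R\o rdam's proof of
\cite[Lemma 4.2]{Rordam}, and the unitary is an elementary instance of
comparing unitary orbits by matching eigenvalues, for which see \cite{JST}.

\subsection{Preliminaries and notation}
Ideals are closed and two-sided, and tensor products are minimal. The
unitization of $A$ is denoted $A^\sim$. We regard $A$ as the constant sequences
in $A_\infty:=\ell^\infty(A)/c_0(A)$, and as the constant functions in
$C(X,A)$. A completely positive contractive (c.p.c.) map has \textbf{order
zero} if it takes orthogonal positive elements to orthogonal elements.

\begin{defn}[\cite{KW,TW}]
For an inclusion $A\subseteq B$ of \Cs-algebras, $\dr(A\subseteq B)\leq n$
means the following. Given a finite set $\F\subset A$ and $\e>0$, there are
c.p.c.\ maps
\[ A\xrightarrow{\ \psi\ }F^{(0)}\oplus\dots\oplus F^{(n)}
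\xrightarrow{\ \phi\ }B, \]
with each $F^{(l)}$ finite dimensional and each $\phi|_{F^{(l)}}$ of order
zero, such that $\|\phi\psi(a)-a\|<\e$ for $a\in\F$. The
\textbf{decomposition rank} of $A$ is $\dr A:=\dr(A\subseteq A)$.
\end{defn}

A \Cs-algebra is \textbf{subhomogeneous} if its irreducible representations
have bounded finite dimension. This property passes to subalgebras and to
tensor products. A \Cs-algebra is \textbf{locally subhomogeneous} if each
finite subset lies arbitrarily close to a subhomogeneous subalgebra.

Apart from Arveson's extension theorem, we use the following standard facts.
\begin{enumerate}
\item[(F1)] An ideal of $A$ has an approximate unit $(e_\lambda)$ of positive
contractions with $\|[e_\lambda,a]\|\to0$ for all $a\in A$ \cite{Arveson}.
\item[(F2)] If $F$ is finite dimensional and $I_1\subseteq I_2\subseteq\cdots$
are ideals of $A$, then a ${}^*$-homomorphism $F\to A/\overline{\bigcup I_n}$
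lifts to a ${}^*$-homomorphism $F\to A/I_n$ for some $n$
\cite{Blackadar,Loring}.
\item[(F3)] If $F$ is finite dimensional, then a c.p.c.\ order zero map
$F\to A/J$ lifts to a c.p.c.\ order zero map $F\to A$ (\cite{Loring},
\cite[Proposition 1.2.4]{Winter}).
\item[(F4)] The algebra $\Z$ is unital and locally subhomogeneous, satisfies
$\Z\cong\Z^{\otimes\infty}$, and for every $N$ contains a unital copy of
\begin{align*}
Z_{N,N+1}:=\{f\in C([0,1],M_N\otimes M_{N+1})\mid{}
& f(0)\in M_N\otimes1,\\
& f(1)\in1\otimes M_{N+1}\}
\end{align*}
(\cite{JiangSu}; see also \cite[Theorem 2.1]{Rordam}).
\end{enumerate}

\section{Finite families of ideals}\label{sec:Ideals}

\subsection{Approximating quotients of a subhomogeneous algebra}
The ideals in Theorem \ref{thm:B} come from small sets of representations.
Reducible representations are allowed, so that the space of representations is
compact.

\begin{proof}[Proof of Theorem \ref{thm:B}]
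Let $d$ bound the dimensions of the irreducible representations of $A$. Let $H$
be the space of all ${}^*$-homomorphisms $A\to M_d$, including degenerate ones,
with the point-norm topology. It is compact and metrizable. For $V\subseteq H$,
set $J_V:=\bigcap_{\rho\in V}\ker\rho$. By the choice of $d$, we have $J_H=0$.

Fix $\pi\in H$ and a decreasing neighbourhood base $(V_n)$ at $\pi$. Since
$A/J_{V_n}$ embeds into $\prod_{\rho\in V_n}M_d$,
\begin{equation}\label{eq:Norms}
\|a+J_{V_n}\|=\sup_{\rho\in V_n}\|\rho(a)\|\longrightarrow\|\pi(a)\|,
\qquad a\in A.
\end{equation}
Hence the increasing union of the $J_{V_n}$ is dense in $\ker\pi$. By (F2), the
canonical isomorphism $\pi(A)\to A/\ker\pi$ lifts to a ${}^*$-homomorphism
$\mu\colon\pi(A)\to A/J_{V_n}$ for some $n$. For $a\in\F$, the difference
$\mu\pi(a)-(a+J_{V_n})$ is represented by an element of $\ker\pi$. By
\eqref{eq:Norms}, after increasing $n$ and composing $\mu$ with the quotient
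map, all these differences have norm less than $\e$.

In this way each $\pi\in H$ receives a neighbourhood $V$ and maps
$A\to\pi(A)\to A/J_V$ with the required approximation property. Finitely many
of these neighbourhoods cover $H$, and the corresponding ideals have
intersection $J_H=0$.
\end{proof}

\subsection{The cube associated to a family of ideals}

\begin{prop}\label{prop:Cube}
Let $A$ be a separable \Cs-algebra, and let $J_1,\dots,J_m$ be ideals with zero
intersection. There is a unital ${}^*$-homomorphism
\[ \Theta\colon C([0,1]^m,\Z)\to(A^\sim\otimes\Z)_\infty\cap(A\otimes1)' \]
such that, for each $\sigma\in\{0,1\}^m$, there is an index $i(\sigma)$ with
\begin{equation}\label{eq:Annihilate}
\Theta(f)(x\otimes1)=0,\qquad f\in C_0(U_\sigma,\Z),\ x\in J_{i(\sigma)}.
\end{equation}
\end{prop}

\begin{proof}
Fix dense sequences $(a_k)_k$ in $A$ and $(x_{i,k})_k$ in $J_i$. For each $n$,
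use (F1) to choose positive contractions $e_{1,n}\in J_1,\dots,e_{m,n}\in J_m$,
in this order, such that
\[ \|[e_{i,n},a_k]\|,\quad\|e_{i,n}x_{i,k}-x_{i,k}\|,\quad
\|[e_{i,n},e_{j,n}]\| \]
are less than $1/n$ for $k\leq n$ and $j<i$. Let
$e_i\in(A^\sim\otimes\Z)_\infty$ be the class of $(e_{i,n}\otimes1)_n$. The
$e_i$ commute with each other and with $A^\sim\otimes\Z$, and
\begin{equation}\label{eq:Relations}
(1-e_i)(J_i\otimes1)=0,\qquad e_1\cdots e_m=0.
\end{equation}
The last equation holds because $e_{1,n}\cdots e_{m,n}$ belongs to every $J_i$.
Define $\Theta$ on $C([0,1]^m)\otimes\Z$ by sending the coordinate function
$t_i$ to $e_i$, and $z\in\Z$ to $1\otimes z$.

Let $f\in C_0(U_\sigma,\Z)$. If $\sigma_i=0$ for some $i$, then $f$ vanishes
wherever $1-t_i$ does, so it is a uniform limit of multiples of $1-t_i$. By
\eqref{eq:Relations}, we may take $i(\sigma):=i$. If $\sigma=(1,\dots,1)$, then
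$f$ is likewise a limit of multiples of $t_1\cdots t_m$. In this case
$\Theta(f)=0$, and any index will do.
\end{proof}

\section{Partitions of unity on a cube}\label{sec:POU}

In this section we prove Theorem \ref{thm:C}. We construct a single colour
whose sum is close to a constant $b$ with evenly distributed eigenvalues.
Reversing the order of the eigenvalues turns $b$ into approximately $1-b$, so
the second colour can be taken to be a unitary conjugate of the first.

\begin{defn}
An \textbf{$m$-splitting} in a \Cs-algebra $D$ is a family
$(f_\sigma)_{\sigma\in\{0,1\}^m}$ of pairwise orthogonal positive contractions
in $C([0,1]^m,D)$ such that $f_\sigma$ vanishes outside $U_\sigma$.

A positive contraction in $M_N$ is \textbf{$\dl$-uniform} if, for every
$t\in[0,1]$, the proportion of its eigenvalues (with multiplicity) lying in
$[0,t]$ differs from $t$ by at most $\dl$.
\end{defn}

\subsection{A special case: the interval}

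\begin{lemma}\label{lem:Interval}
Let $h:=\diag(\frac1n,\frac2n,\dots,\frac nn)\in M_n$. There is a $1$-splitting
$(c_0,c_1)$ in $M_n$ with $\|c_0+c_1-h\|\leq1/n$.
\end{lemma}

\begin{proof}
Let $S$ be the set of self-adjoint contractions $x\in M_n$ with
$\|\,|x|-h\|\leq1/n$. Starting from any matrix
$\diag(\pm\frac1n,\dots,\pm\frac nn)$, each of the following moves can be made
along a path in $S$.

(i) \emph{Change the first sign.} Move the first entry linearly through zero.

(ii) \emph{Exchange the signs in positions $j$ and $j+1$.} Shrink the modulus
of entry $j+1$ to $j/n$. Then swap the two entries by conjugating with a path
of rotations; meanwhile, the absolute value of this $2\times2$ block remains
the scalar $j/n$. Finally, restore the modulus of entry $j+1$.

These moves connect all sign patterns, so there is a path $x\colon[0,1]\to S$
from $h$ to $-h$. Let $c_0$ and $c_1$ be the positive and negative parts of
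$x$. Then $c_0c_1=0$, $c_0(1)=c_1(0)=0$, and $c_0+c_1=|x|$.
\end{proof}

\subsection{Tensor powers}

\begin{lemma}\label{lem:Tensor}
Let $m\in\N$ and $\dl>0$. There exist $N\geq1/\dl$, a diagonal $\dl$-uniform
matrix $b\in M_N$, and an $m$-splitting $(f_\sigma)$ in $M_N$ such that
$\|\sum_\sigma f_\sigma-b\|<\dl$.
\end{lemma}

\begin{proof}
Let $g(t)$ be the volume of $\{y\in[0,1]^m\mid y_1\cdots y_m\leq t\}$. Then $g$
is an increasing homeomorphism of $[0,1]$. Set $G(y):=g(y_1\cdots y_m)$, so
that $\{G\leq t\}$ has volume $t$ for every $t\in[0,1]$.

For $n\in\N$, take $h,c_0,c_1$ from Lemma \ref{lem:Interval}. Set $N:=n^m$ and,
in $M_N=M_n^{\otimes m}$, define
\[ b:=g(h^{\otimes m}),\qquad
f_\sigma(t_1,\dots,t_m):=
g\big(c_{\sigma_1}(t_1)\otimes\dots\otimes c_{\sigma_m}(t_m)\big). \]
The tensor products on the right form an $m$-splitting. Since $g(0)=0$, so do
the $f_\sigma$, and
\[ \sum_\sigma f_\sigma(t_1,\dots,t_m)
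=g\big((c_0+c_1)(t_1)\otimes\dots\otimes(c_0+c_1)(t_m)\big). \]
The argument of $g$ here is a positive contraction within $m/n$ of
$h^{\otimes m}$. As $g$ does not depend on $n$, approximating it by a
polynomial shows that $\|\sum_\sigma f_\sigma-b\|<\dl$ for all large $n$.

Divide $[0,1]^m$ into $N$ cubes of side $1/n$. The diagonal entries of $b$ are
the values of $G$ at the upper corners of these cubes. For large $n$, the
function $G$ varies by at most $\dl$ on each cube. The union of the cubes whose
entry is at most $t$ then contains $\{G\leq t-\dl\}$ and is contained in
$\{G\leq t+\dl\}$. Comparing volumes shows that $b$ is $\dl$-uniform.
\end{proof}

\subsection{From matrices to $\Z$}
For a self-adjoint matrix $x\in M_K$, let $R(x)$ be the set of unitaries $u$
such that, in some ordered orthonormal basis, $x$ is diagonal with
non-decreasing entries and $uxu^*$ is diagonal with non-increasing entries.

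\begin{lemma}\label{lem:Reverse}
Let $x\in M_K$ be self-adjoint.
\begin{enumerate}
\item[(i)] $R(x)$ is non-empty and path connected.
\item[(ii)] $R(x)\otimes1\subseteq R(x\otimes1)$ and
$1\otimes R(x)\subseteq R(1\otimes x)$, for an identity matrix $1$ of any size.
\item[(iii)] If $x$ is $\eta$-uniform and $u\in R(x)$, then
$\|x+uxu^*-1\|\leq2\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\lambda_1\leq\dots\leq\lambda_K$ be the eigenvalues of $x$.

(i): $R(x)$ consists of the products $vw^*$, where $v,w$ are unitaries with
\[ v\diag(\lambda_1,\dots,\lambda_K)v^*=x
=w\diag(\lambda_K,\dots,\lambda_1)w^*. \]
Each of $v$ and $w$ ranges over a coset of the unitary group of
$M_K\cap\{x\}'$, and this group is path connected.

(ii): Order a product basis lexicographically, giving priority to the factor
on which $x$ acts.

(iii): At least $j$ eigenvalues lie in $[0,\lambda_j]$, and at most $j-1$ lie
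in $[0,t]$ when $t<\lambda_j$. Therefore
$\frac jK-\eta\leq\lambda_j\leq\frac{j-1}K+\eta$. It follows that the
eigenvalues $\lambda_j+\lambda_{K+1-j}$ of $x+uxu^*$ are within $2\eta$ of $1$.
\end{proof}

\begin{lemma}\label{lem:DimDrop}
Let $N\geq1/\dl$ and let $b\in M_N$ be diagonal and $\dl$-uniform. There exist
a c.p.c.\ order zero map $\alpha\colon M_N\to Z_{N,N+1}$ and a unitary
$u\in Z_{N,N+1}$ such that
\[ \|\alpha(b)+u\alpha(b)u^*-1\|\leq4\dl. \]
\end{lemma}

\begin{proof}
Let $w_1\in M_N\otimes M_{N+1}$ be the unitary which flips the two factors of
the subspace $\mathbb C^N\otimes\mathbb C^N\subset
\mathbb C^N\otimes\mathbb C^{N+1}$ and fixes its orthogonal complement. Join
$w_0:=1$ to $w_1$ by a path of unitaries $(w_t)_{t\in[0,1]}$. Set
$d_t:=\diag(1,\dots,1,1-t)\in M_{N+1}$, and define c.p.c.\ order zero maps
\[ \alpha_t(x):=w_t(x\otimes d_t)w_t^*,\qquad x\in M_N. \]
Then $\alpha_0(x)=x\otimes1$ and $\alpha_1(x)=1\otimes(x\oplus0)$. The matrices
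$b\otimes d_t$ and $b\otimes1$ differ in a proportion at most $1/(N+1)$ of
their diagonal entries, so each $\alpha_t(b)$ is $2\dl$-uniform.

Let us check that
\[ \Gamma:=\{(t,v)\mid t\in[0,1],\ v\in R(\alpha_t(b))\} \]
is path connected. The diagonal entries of $b\otimes d_t$ are affine functions
of $t$. Hence $[0,1]$ divides into finitely many closed intervals, on each of
which one fixed ordering of the standard basis makes these entries
non-decreasing. If $p$ is the permutation matrix reversing that ordering, then
$t\mapsto(t,w_tpw_t^*)$ is a path in $\Gamma$ over the whole interval. Since
the fibres of $\Gamma\to[0,1]$ are path connected by Lemma
\ref{lem:Reverse}~(i), so is $\Gamma$.

By Lemma \ref{lem:Reverse} (ii), $\Gamma$ contains points $(0,v_0)$ and
$(1,v_1)$ with $v_0\in M_N\otimes1$ and $v_1\in1\otimes M_{N+1}$. Join them by
a path $s\mapsto(r(s),u(s))$, $s\in[0,1]$, in $\Gamma$, and set
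$\alpha(x)(s):=\alpha_{r(s)}(x)$. Both $u$ and $\alpha(x)$ satisfy the endpoint
conditions of $Z_{N,N+1}$, and the estimate holds at each $s$ by Lemma
\ref{lem:Reverse} (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
With $\dl:=\e/6$, take $N$, $b$, and $(f_\sigma)$ from Lemma \ref{lem:Tensor},
and then $\alpha$ and $u$ from Lemma \ref{lem:DimDrop}. Embed $Z_{N,N+1}$
unitally in $\Z$ by (F4). As $\alpha$ has order zero, the families
\[ f^{(0)}_\sigma:=\alpha\circ f_\sigma\quad\text{and}\quad
f^{(1)}_\sigma:=uf^{(0)}_\sigma u^* \]
are $m$-splittings in $\Z$. Their sums are at distance less than $\dl$ from
$\alpha(b)$ and $u\alpha(b)u^*$ respectively. Thus
$\|\sum_{l,\sigma}f_\sigma^{(l)}-1\|<2\dl+4\dl=\e$.
\end{proof}

\section{Decomposition rank}\label{sec:dr}

We now use the partition of unity to patch together the approximations of the
quotients $A/J_i$.

\begin{thm}\label{thm:Inclusion}
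If $A$ is a separable subhomogeneous \Cs-algebra, then
$\dr(A\otimes1\subseteq A\otimes\Z)\leq1$.
\end{thm}

\begin{proof}
Let $\F\subset A$ be a finite set of contractions and let $\e>0$. Take
$J_i,F_i,\pi_i,\mu_i$, for $i=1,\dots,m$, from Theorem \ref{thm:B}. Then take
$\Theta$ and $i(\sigma)$ from Proposition \ref{prop:Cube}, and
$f^{(l)}_\sigma$ from Theorem \ref{thm:C}. Since $(A\otimes\Z)_\infty$ is an
ideal of $(A^\sim\otimes\Z)_\infty$, \eqref{eq:Annihilate} allows us to define
\[ \gamma^{(l)}_\sigma\colon A/J_{i(\sigma)}\to(A\otimes\Z)_\infty,\qquad
a+J_{i(\sigma)}\mapsto\Theta(f^{(l)}_\sigma)(a\otimes1). \]
This map is c.p.c., because $\Theta(f^{(l)}_\sigma)$ is a positive contraction
commuting with $A\otimes1$. It has order zero, because
$\gamma^{(l)}_\sigma(x)\gamma^{(l)}_\sigma(y)
=\Theta(f^{(l)}_\sigma)\gamma^{(l)}_\sigma(xy)$. For fixed $l$, the maps
$\gamma^{(l)}_\sigma$ have pairwise orthogonal ranges.

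Set $F:=\bigoplus_\sigma F_{i(\sigma)}$ and
$\psi:=\bigoplus_\sigma\pi_{i(\sigma)}\colon A\to F$. For $l=0,1$, we obtain a
c.p.c.\ order zero map
\[ \phi^{(l)}\colon F\to(A\otimes\Z)_\infty,\qquad
(x_\sigma)_\sigma\mapsto
\sum_\sigma\gamma^{(l)}_\sigma\big(\mu_{i(\sigma)}(x_\sigma)\big). \]
For $a\in\F$, orthogonality of the ranges gives
\begin{align*}
&\Big\|\phi^{(l)}\psi(a)-\sum_\sigma\Theta(f^{(l)}_\sigma)(a\otimes1)\Big\|\\
&\qquad=\max_\sigma\big\|\gamma^{(l)}_\sigma
\big(\mu_{i(\sigma)}\pi_{i(\sigma)}(a)-(a+J_{i(\sigma)})\big)\big\|<\e.
\end{align*}
Also, $\phi^{(l)}(1)\leq\sum_\sigma\Theta(f^{(l)}_\sigma)$, as one sees by
lifting each $\mu_i(1)$ to a positive contraction in $A$. Since $\Theta$ is
unital and $\|\sum_{l,\sigma}f^{(l)}_\sigma-1\|<\e$, it follows that
\begin{equation}\label{eq:Final}
\begin{aligned}
\|\phi^{(0)}\psi(a)+\phi^{(1)}\psi(a)-a\otimes1\|&<3\e,\qquad a\in\F,\\
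\|\phi^{(0)}(1)+\phi^{(1)}(1)\|&<1+\e.
\end{aligned}
\end{equation}

By (F3), $\phi^{(l)}$ lifts to a sequence of c.p.c.\ order zero maps
$\phi^{(l)}_n\colon F\to A\otimes\Z$. Fix $n$ so large that \eqref{eq:Final}
holds with $\phi^{(l)}_n$ in place of $\phi^{(l)}$. Then
\[ \phi\colon F\oplus F\to A\otimes\Z,\qquad
\phi(x,y):=\frac{\phi^{(0)}_n(x)+\phi^{(1)}_n(y)}{1+\e}, \]
is c.p.c., has order zero on each of the two summands, and satisfies
$\|\phi(\psi(a),\psi(a))-a\otimes1\|<4\e$ for $a\in\F$.
\end{proof}

\begin{cor}[Theorem \ref{thm:A}]
If $A$ is locally subhomogeneous, then $\dr(A\otimes\Z)\leq1$.
\end{cor}

\begin{proof}
By (F4), $A\otimes\Z$ is isomorphic to $E:=A\otimes\Z^{\otimes\infty}$, and each
subalgebra $A\otimes\Z^{\otimes n}$ of $E$ is locally subhomogeneous. Let
$\F\subset E$ be finite. After a small perturbation, we may assume that $\F$
generates a subhomogeneous subalgebra $B$ of $A\otimes\Z^{\otimes n}$ for some
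$n$. This algebra is separable, and the next tensor factor gives an inclusion
$B\otimes\Z\subseteq E$ which identifies $B\otimes1$ with $B$. Theorem
\ref{thm:Inclusion} provides c.p.c.\ maps
\[ B\xrightarrow{\ \psi\ }F^{(0)}\oplus F^{(1)}
\xrightarrow{\ \phi\ }B\otimes\Z\subseteq E, \]
with $\phi$ of order zero on each finite dimensional summand, such that
$\phi\psi$ is as close as we wish to the identity on $\F$. By Arveson's
extension theorem, $\psi$ extends to a c.p.c.\ map on $E$. Hence
$\dr E\leq1$.
\end{proof}

\end{document}
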